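\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qa}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathfrak{O}}
\newcommand{\bA}{\overline{\mathcal A}}
\newcommand{\bB}{\overline{\mathcal B}}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\bL}{\overline{\mathcal L}}
\newcommand{\bI}{\overline{\mathcal I}}
\newcommand{\bT}{\overline{\Theta}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Rel}{\operatorname{Rel}}
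\newcommand{\Con}{\operatorname{Con}}
\newcommand{\pr}{\operatorname{pr}}

\title{Orthogonality of CM points in elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Pila and Tsimerman classified the linear relations among the images in an elliptic curve of $n$ special points of a modular or Shimura curve. We determine, up to a bounded factor, the N\'eron--Tate height of every linear combination of such images. The main step shows that two special points with large discriminants, not related by an isogeny of small degree, have nearly orthogonal images. This makes the dependence on $n$ in the independence theorem explicit, and quasi-polynomial for parameterizations. To cover every CM field we use the recent zero-free half-plane for Dirichlet $L$-functions.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix a modular or Shimura curve $Y$, an elliptic curve $E$, and an irreducible curve $V\subset Y\times E$ dominating both factors. They are defined over $\Qa$ unless we say otherwise. As in \cite{PT}, $x$ is a \emph{$V$-image} of $s$ when $(s,x)\in V$. Heegner points arise in this way from the graph of a modular parameterization.

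Write $\hat h(x)=|x|^2=\langle x,x\rangle$ for the N\'eron--Tate height, and $m\cdot x=\sum m_ix_i$ for $m\in\End(E)^n$ and $x\in E^n$. When the $x_i$ are $V$-images of special points, Pila and Tsimerman \cite{PT} describe the $m$ for which $m\cdot x$ vanishes. We find the size of $m\cdot x$ for all $m$. Let $\Delta(s)$ be the discriminant of a special point $s$, and identify $\End(E)\otimes\R$ with $\R$ or $\C$.

\begin{defn}
(i) A \emph{special graph} is an irreducible component $W$ of the preimage in $V^n$ of a special subvariety of $Y^n$.

(ii) $\Rel(W)$, respectively $\Con(W)$, is the real span of those $m\in\End(E)^n$ for which $m\cdot x$ is zero, respectively constant, on $W$.

(iii) For a special point $s\in Y^n$ put
$$
Q_{W,s}(m)=\min_{u\in\Rel(W)}\sum_i|m_i-u_i|^2+\min_{u\in\Con(W)}\sum_i|m_i-u_i|^2\log|\Delta(s_i)|.
$$
\end{defn}

\begin{thm}\label{main}
For each $n\ge1$ there are a constant $C$ and finitely many special graphs $W_1,\ldots,W_l\subset V^n$ with the following property. Every $(s,x)\in V^n$ with $s$ special lies on some $W_j$ such that
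$$
C^{-1}Q_{W_j,s}(m)\le \hat h(m\cdot x)\le C\,Q_{W_j,s}(m)\qquad\text{for all }m\in\End(E)^n.
$$
\end{thm}

The main theorem of \cite{PT} asserts the finiteness of the \emph{exemplary} special graphs: those $W$ which are maximal among special graphs projecting into the smallest torsion coset containing the projection of $W$ to $E^n$. Over $\Qa$ it follows from Theorem \ref{main} by comparing only the zeros of the two sides. Indeed, special points are dense in $W$, so a dense set of them is assigned to one $W_j$, and $W\subset W_j$. Every relation $m\cdot x=0$ at such a point holds on all of $W_j$. So $W=W_j$ if $W$ is exemplary.

Theorem \ref{main} comes from a statement about pairs of points. Let $\nu(s,s')\in\Z_{\ge1}\cup\{\infty\}$ be the least degree of an isogeny between $s$ and $s'$ (see \S2 for Shimura curves).

\begin{defn}[\cite{PT}]
Special points $s_1,\ldots,s_n$ are \emph{$D$-independent} if $|\Delta(s_i)|>D$ for all $i$ and $\nu(s_i,s_j)>D$ for all $i\neq j$.
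\end{defn}

\begin{thm}\label{orth}
There is a constant $C=C(Y,E,V)$ such that, if $D\ge3$ and $x_1,x_2$ are $V$-images of two $D$-independent special points, then
$$
|\langle m_1x_1,m_2x_2\rangle|\le C(\log D)^{-1/12}\,|m_1x_1|\,|m_2x_2|\qquad(m_1,m_2\in\End(E)).
$$
\end{thm}

For parameterizations the decay is much faster. Call a non-constant morphism $\phi:Y\to E$ \emph{normalized} if $\sum n_i\phi(P_i)=0$ in $E(\Qa)\otimes\Q$, where $\sum n_iP_i$ represents the Hodge class on the compactification of $Y$. This is the normalization of \cite{YZZ}, and it can be achieved by a translation. For modular curves it holds when a cusp maps to $0$, by Manin--Drinfeld.

\begin{thm}\label{param}
Let $V$ be the graph of a normalized parameterization, and let $\Delta$ be the larger absolute value of the two discriminants. Then the factor $C(\log D)^{-1/12}$ in Theorem \ref{orth} can be replaced by either of
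$$
\text{\rm(a)}\ \ C\exp\Big(-\frac{c\log D}{\log\log\Delta}\Big),\qquad
\text{\rm(b)}\ \ C_\epsilon\big(D^{-1/2+\epsilon}+(\log\Delta)^{-1/4}\big),
$$
for some $c>0$ and any $\epsilon>0$. In particular it can be replaced by $C\exp(-c\sqrt{\log D})$.
\end{thm}

\begin{cor}\label{indep}
Let $E$ and $V$ be defined over $\C$. There are constants $C,C_\epsilon$, independent of $n$, such that $V$-images of $D$-independent special points $s_1,\ldots,s_n$ are linearly independent over $\End(E)$ in each of these cases:
\begin{enumerate}
\item $\log D\ge Cn^{12}$;
\item $V$ is the graph of a parameterization and $\log D\ge C(\log 2n)^2$;
\item $V$ is the graph of a parameterization, $D\ge C_\epsilon n^{2+\epsilon}$, and $\log|\Delta(s_i)|\ge C_\epsilon n^4$ for all $i$.
\end{enumerate}
\end{cor}

\begin{example}
Let $\phi:X_0(L)\to E$ be a parameterization over $\Q$ with $\phi(\infty)=0$. By Elkies \cite{Elk}, $a_p(E)=0$ for infinitely many primes $p$. For these, the images of the $n=p+1$ Hecke neighbours of any point $s$ have torsion sum. If $s$ is special with $|\Delta(s)|$ large, the neighbours are $(p^2-1)$-independent. So the exponent $2$ in Corollary \ref{indep}(3) and the exponent $1/2$ in Theorem \ref{param}(b) are optimal.
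\end{example}

In \cite[Corollary 1.2]{PT} independence is obtained for an unspecified and ineffective $D=D(n)$. Fu and Zhao \cite{FZ} extended the results of \cite{PT} to all Shimura varieties and commutative algebraic groups; their theorem too is qualitative and concerns exact relations. The earlier results of Rosen--Silverman \cite{RS} and K\"uhne \cite{Kuh} need distinct CM fields. Templier found the asymptotic height of a single Heegner point \cite{Tem1}, and showed that its conjugates generate a group of rank at least a small power of $|\Delta|$ \cite{Tem2}. That produces some large independent set, whereas Corollary \ref{indep} applies to every well separated set. We do not know whether $D=n^{O(1)}$ suffices in (2).

We also get a uniform and stronger form of the Bogomolov-type theorem of Buium--Poonen \cite{BP}, which the method of \cite{PT} does not reach.

\begin{cor}
Let $0<\theta<1$ and let $\Gamma\subset E(\Qa)$ be a subgroup of finite rank $r$. At most $\exp(C(r+1)^{12})$ of the $V$-images $x$ of special points satisfy $|x-\gamma|\le\theta|x|$ for some $\gamma\in\Gamma$. Here $C=C(Y,E,V,\theta)$.
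\end{cor}

\begin{proof}
Put $n=\lfloor 2r/(1-\theta^2)\rfloor+1$ and let $\log D$ be a large multiple of $n^{12}$. Among any $C'nD^3$ special points one finds $n$ that are $D$-independent. By Theorem \ref{orth} the Gram matrix of the unit vectors $x_i/|x_i|$ has norm at most $2$. So the squared lengths of their projections to $\Gamma\otimes\R$ sum to at most $2r$, and one of them is less than $1-\theta^2$.
\end{proof}

One input is at present available only as a preprint. It is the theorem of \cite{OAI} that \emph{no Dirichlet $L$-function has a zero with real part greater than $7/8$}, and it enters only in Proposition \ref{cm}. What we need is less: for some fixed $\vartheta<1$, the $L$-function of each CM field $K$ concerned should have no zero $\rho$ with
\begin{equation}\label{box}
\operatorname{Re}\rho>\vartheta,\qquad|\operatorname{Im}\rho|\le|d_K|.
\end{equation}
For $\vartheta$ close to $1$, zero-density estimates \cite[Chapter 10]{IK} give this for all but $O(X^\epsilon)$ of the fields with $|d_K|\le X$. Thus, without \cite{OAI}, our results hold for the special points whose fields avoid this sparse set.

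The proof does not use o-minimality. Frobenius elements at small split primes act on special points by isogenies of small degree, as in Edixhoven's work on the Andr\'e--Oort conjecture \cite{Edi}. So many conjugates of $(x_1,x_2)$, all with the same height pairing, are the coordinates of one point on a product of two Hecke curves. Their average pairing is the height for a line bundle whose intersection numbers are small. In the spirit of Mumford \cite{Mum} and Vojta \cite{Voj}, this forces the height to be small away from a curve of low degree, and Edixhoven's argument deals with that curve.

Theorem \ref{orth} is an analogue for heights of the mixing conjecture of Michel and Venkatesh, on which see \cite{Kha,BBK,Kim}. Simultaneous translation at split primes is also central to \cite{Kha,Kim}.

We study Hecke correspondences in \S2 and prove the height inequality in \S3. Facts about special points are in \S4. Theorems \ref{orth} and \ref{param} are proved in \S5, and Theorem \ref{main} and Corollary \ref{indep} in \S6.

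\section{Hecke correspondences}

Let $\mathbf B$ be an indefinite quaternion algebra over $\Q$, possibly $M_2(\Q)$, with maximal order $\OO$. Let $\Gamma(1)$ be the group of elements of $\OO$ of reduced norm one, with principal congruence subgroups $\Gamma(L)$. Our curve $Y$ is the quotient of $\Hh$ by a congruence subgroup of $\Gamma(1)$. Let $Y_1$ be the compactification of $\Gamma(1)\backslash\Hh$, with its canonical model over $\Q$. For canonical models, the reciprocity law and the congruence relation we refer to \cite{Shi}.

If $g\in\OO$ is primitive of reduced norm $N>0$, let $T_N\subset Y_1^2$ be the closure of the image of $\{(\tau,g\tau)\}$. This curve depends only on $N$, is symmetric, and is defined over $\Q$. Its degree $\delta_N$ over either factor satisfies $N\ll\delta_N\le N^2$. By definition $\nu(s,s')$ is the least $N$ such that the image of $(s,s')$ lies on $T_N$.

We replace $V$ by its smooth projective model, with its map $\pi:V\to Y_1$. A point of $V$ is special if its image is, and we use $\Delta$ and $\nu$ accordingly. We fix two non-constant morphisms $\phi,\psi:V\to E$. In the \emph{parameterized case}, $V$ is the canonical model of the compactified $\Gamma(L)\backslash\Hh$ with $L\ge3$, and $\phi,\psi$ are normalized. Theorem \ref{param} reduces to this case by pullback.

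Fix a Galois number field $F_0$, of degree $f_0$, over which these data and $\End(E)$ are defined. In the parameterized case we require that it contain the $L$-th roots of unity. Constants $c,C>0$ and implied constants depend only on the fixed data (and on $\epsilon$ where it appears), and may change from line to line.

Fix a non-constant $j\in\Q(Y_1)$, regarded also as a function on $V$, and let $h(P)$ be the logarithmic Weil height of $j(P)$. Functoriality of heights and Faltings' isogeny lemma \cite{Fal} give
\begin{equation}\label{isog}
|\phi(P)|^2+1\asymp h(P)+1,\qquad h(s')\ll h(s)+\log 2N\ \text{ for }(s,s')\in T_N.
\end{equation}

Let $\Sigma$ be the normalization of a component of the preimage of $T_N$ in $V^2$. Its two projections to $V$ have the same degree $\deg\Sigma\asymp\delta_N$. Let $\lambda(\Sigma)\le1$ be the norm of the operator $(\deg\Sigma)^{-1}\pr_{1*}\pr_2^*$ on $H^0(V,\Omega^1)$.

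\begin{lemma}\label{decay}
{\rm(1)} If a prime $p$ divides $N$, then $\lambda(\Sigma)\ll p^{-1/2}$.

{\rm(2)} In the parameterized case, $\lambda(\Sigma)\ll N^{-1/2+\epsilon}$.
\end{lemma}

\begin{proof}
(1) For a divisor $\mathcal D$ of bidegree $(a,b)$ on $V^2$ put $\|\mathcal D\|^2=2ab-\mathcal D^2$. By the Hodge index theorem this defines a seminorm, in any characteristic. Over $\C$ it is $\sqrt2$ times the Hilbert--Schmidt norm of the induced operator on $H^0(V,\Omega^1)$. For irreducible $\mathcal D$, adjunction gives $\|\mathcal D\|\ll\sqrt{ab}$, with a constant depending only on the genus of $V$. By Cauchy--Schwarz the same holds for all effective $\mathcal D$.

We may assume $p$ is large, so that $\pi$ extends to a finite map of smooth models at a place above $p$. As cycles, $T_N\le T_p\circ T_{N/p}$. By the congruence relation, $T_p$ reduces to the graph of Frobenius plus its transpose. Hence the reduction of $T_N$ is bounded by a sum of two effective divisors of bidegrees $(\delta,p\delta)$ and $(p\delta,\delta)$, where $\delta=\delta_{N/p}\le\delta_N/p$. The reduction of $\Sigma$ is therefore a sum of two effective divisors with $ab\ll p\delta^2$. Reduction preserves intersection numbers, so $\|\Sigma\|\ll p^{-1/2}\delta_N$.

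(2) Here $\Sigma$ comes from a primitive $g\in\OO$ of norm $N$. The entries of the operator are sums of matrix coefficients at $g$ of cuspidal representations of weight two, taken on vectors of level $L$. These representations are tempered at all finite places, by Eichler--Shimura, Jacquet--Langlands and \cite{Car}. By \cite{CHH} the coefficients are bounded by a constant times the Harish-Chandra function at $g$, which is $O(N^{-1/2+\epsilon})$.
\end{proof}

Let $k\ge1$ and let $p_1,\ldots,p_k>8$ be distinct primes, not dividing the discriminant of $\mathbf B$ or, in the parameterized case, $L$. Put
$$
N=\prod_i p_i^{f_0},\qquad I=\{0,1\}^k,\qquad M=2^k,\qquad n_{ab}=\prod_{a_i\ne b_i}p_i^{f_0}\quad(a,b\in I).
$$
Take $g\in\OO$ primitive of norm $N$, and let $g_a$ be a generator of positive norm of the left ideal $\OO g+\OO n_{0a}$. Let $S\subset Y_1^I$ be the closure of the image of $\tau\mapsto(g_a\tau)_{a\in I}$. It is the image of the curve of level $\Gamma_0(N)$ under degeneracy maps. So it is independent of the choices, is defined over $\Q$, and has degree $\delta_N$ over each factor. Its projection to the coordinates $a,b$ is $T_{n_{ab}}$.

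\begin{defn}
A \emph{cube curve} is the normalization $X$ of a component of the preimage of $S$ in $V^I$. We write $\phi_a=\phi\circ\pr_a$ and $\psi_a=\psi\circ\pr_a$.
\end{defn}

\begin{lemma}\label{size}
The degree of $X$ over $V$, and the degree of a field of definition of $X\to V^I$, are $\ll N^2(\deg\pi)^M$. In the parameterized case they are $\ll N^2$.
\end{lemma}

\begin{proof}
The first claim holds because $V^I\to Y_1^I$ is finite flat of degree $(\deg\pi)^M$. In the parameterized case, after multiplying the $g_a$ on the left by elements of $\Gamma(1)$, the curve $X$ is uniformized by $\tau\mapsto(g_a\tau)_a$. Its group is the intersection of the groups $\Gamma_a=g_a^{-1}\Gamma(L)g_a$, which is $\Gamma(L)\cap g^{-1}\OO g$. This has index $\delta_N$ in $\Gamma(L)$. By the theory of canonical models, $X$ and the maps induced by the $g_a$ are defined over the $L$-th cyclotomic field.
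\end{proof}

Stay in the parameterized case, with $g_a$ and $\Gamma_a$ as in this proof. The normalized morphisms span a subspace of $\operatorname{Mor}(V,E)\otimes\Q$ isomorphic to $\operatorname{Hom}(\operatorname{Jac}V,E)\otimes\Q$. Fix morphisms $\beta_1,\beta_2,\ldots$ forming a basis. If $\omega\ne0$ is an invariant differential on $E$, the forms $\beta_i^*\omega$ are linearly independent over $\R$, since the degree form is positive definite.

\begin{lemma}\label{median}
Let $a,b,c\in I$, let $\hat c$ be their coordinatewise majority, and put $\Gamma'=\Gamma_a\cap\Gamma_b\cap\Gamma_{\hat c}$. The average of the translates of $\phi_c$ under $\Gamma'$ equals $\sum_i t_i\,\beta_i\circ\pr_{\hat c}$, with $t_i\in\Q$ and $t_i\ll n_{c\hat c}^{-1/3}$.
\end{lemma}

\begin{proof}
Let $U_a$ be the closure of $\Gamma_a$ in the finite adelic points of the norm one group. By strong approximation it is a product of local groups. The factor at $p\nmid N$ does not depend on $a$, and the factor at $p_i$ depends only on $a_i$. So at each prime either $U_c$ and $U_{\hat c}$ agree, or $U_a$, $U_b$ and $U_{\hat c}$ all agree. Thus
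$$U_{\hat c}=(U_{\hat c}\cap U_c)(U_a\cap U_b\cap U_{\hat c}),$$
and strong approximation gives $\Gamma_{\hat c}=(\Gamma_{\hat c}\cap\Gamma_c)\Gamma'$.

We may therefore average under $\Gamma_{\hat c}$ instead. The result is $\beta\circ\pr_{\hat c}$, where $\beta$ is the average of $\phi$ over a correspondence $\Sigma$ above $T_{n_{c\hat c}}$. The two pullbacks of the Hodge class to $\Sigma$ agree, so $\beta$ is normalized. Finally $\|\beta^*\omega\|\le\lambda(\Sigma)\|\phi^*\omega\|$, and Lemma \ref{decay}(2) applies.
\end{proof}

\section{A height inequality}

We use Zhang's adelic line bundles \cite{Zha}, written additively and with rational coefficients. Heights and arithmetic intersection numbers are normalized to be independent of the ground field. Omitting the bar means forgetting the metric.

Let $\overline{\mathcal O}(1)$ on $\PP^1$ carry the metric giving the Weil height. Let $\mathbf x:E\to\PP^1$ be a Weierstrass coordinate, and let $\bT$ be $\mathbf x^*\mathcal O(1)$ with its canonical metric. We scale $\hat h$ to be its height function. Both bundles are nef. For real $\Lambda$, let $\Lambda\bI$ be the trivial bundle with archimedean metrics scaled so that its height function is $\Lambda$.

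For morphisms $\alpha,\beta$ from a projective variety to $E$ put
$$
[\alpha,\beta]=\tfrac12\big((\alpha+\beta)^*\bT-\alpha^*\bT-\beta^*\bT\big).
$$
The theorem of the cube holds isometrically for canonical metrics, so this is bilinear in $\alpha,\beta$, and $[\alpha,\alpha]=\alpha^*\bT$. Its height function is $\langle\alpha(z),\beta(z)\rangle$. With $\omega$ suitably scaled, its curvature form is
\begin{equation}\label{curv}
\tfrac i2\big(\alpha^*\omega\wedge\overline{\beta^*\omega}+\beta^*\omega\wedge\overline{\alpha^*\omega}\big).
\end{equation}

In this section $Z$ is a product of $r\in\{1,2\}$ smooth projective geometrically irreducible curves over a number field $F\supset F_0$, and $t:Z\to(\PP^1)^r$ is a finite $F$-morphism of degree $d$. Let $h(z)$ be the sum of the Weil heights of the coordinates of $t(z)$. We fix $C_0\ge1$, and constants depend only on $E$ and $C_0$. For $H\ge1$, call $\alpha:Z\to E$ \emph{$H$-bounded} if $|\alpha(z)|^2\le C_0(h(z)+H)$ on $Z(\Qa)$.

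\begin{lemma}\label{trivial}
Consider bundles $[\alpha,\beta]$ with $\alpha,\beta$ both $H$-bounded. The geometric intersection number of any $r$ of them is $O(d)$, and the arithmetic intersection number of any $r+1$ of them is $O(Hd)$. The same holds if some factors are replaced by $t^*\overline{\mathcal O}(1,\ldots,1)$.
\end{lemma}

\begin{proof}
Let $\bL$ be the sum of $t^*\overline{\mathcal O}(1,\ldots,1)$ and all the $\alpha^*\bT$, $\beta^*\bT$, $(\alpha+\beta)^*\bT$ that occur. The summands are nef, so it suffices to bound $\mathcal L^r$ and $\bL^{r+1}$.

We have $h_{\bL}\le C(h+H)$. Comparing heights on curves in $Z$ shows that $Ct^*\mathcal O(1,\ldots,1)-\mathcal L$ is nef, whence $\mathcal L^r\ll d$. The points with $h(z)=0$ are Zariski dense, so the essential minimum $\mu_{\rm ess}$ of $\bL$ is at most $CH$. As $\mathcal L$ is ample, Zhang's inequality \cite[Theorem 1.10]{Zha} gives $\bL^{r+1}\le(r+1)\mu_{\rm ess}\,\mathcal L^r$.
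\end{proof}

We need the nef case of Ikoma's arithmetic Diskant inequality.

\begin{thm}[{\cite[Theorem A]{Iko}}]\label{diskant}
Let $\bA,\bB$ be nef and big arithmetic $\R$-divisors of $C^0$-type on a normal projective arithmetic variety of dimension $r+1$. Put $u=\bA^r\bB/\bB^{r+1}$ and $w=\bA^{r+1}/\bB^{r+1}$. Then $\bA-s\bB$ is big for every real
$$s<u^{1/r}-\big(u^{1+1/r}-w\big)^{1/(r+1)}.$$
\end{thm}

This will give a small section of an uncontrolled multiple of a line bundle. The point of the next proposition is that the exceptional set nevertheless has controlled degree.

\begin{prop}\label{engine}
Let $\Lambda\ge1$ and let $(\phi_a,\psi_a)$ be $M$ pairs of $\Lambda$-bounded $F$-morphisms $Z\to E$. Put
$$
\bM=\frac1M\sum_a[\phi_a,\psi_a],\qquad
\bB=\frac1{2M}\sum_a\big([\phi_a,\phi_a]+[\psi_a,\psi_a]\big)+\Lambda\bI.
$$
Suppose that $\mathcal B^r\ge d/C_0$, and that $\eta>0$ satisfies
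$$
|\bB^{r+1-i}\bM^i|\le C_0\,\eta^{e_i}\Lambda d\qquad(1\le i\le r+1),
$$
where $e_i=i$ if $r=1$, and $e_i=3$ if $r=2$. Put $R=dM[F:\Q]/\eta$. Then for each $z\in Z(\Qa)$ with $h(z)\le\Lambda$, either
$$
\Big|\frac1M\sum_a\langle\phi_a(z),\psi_a(z)\rangle\Big|\ll\eta\Lambda,
$$
or $t(z)$ lies on a hypersurface defined over $\Q$ of degree at most $R^C$.
\end{prop}

\begin{proof}
The left side is always $O(\Lambda)$, so we may assume that $\eta$ is small, and also rational. As the $\psi_a$ can be replaced by their negatives, it is enough to bound $h_{\bM}(z)$ from below.

\emph{Step 1: a small section.} The bundle
$$\bA=\bB+\bM=\frac1{2M}\sum_a(\phi_a+\psi_a)^*\bT+\Lambda\bI$$
is nef. Put $\ell=\lceil\eta^{-2}\rceil$. Let $\alpha$ run through the $3M$ morphisms $\phi_a,\psi_a,\phi_a+\psi_a$, and put $f_\alpha=\mathbf x\circ(\ell\alpha)$, or $f_\alpha=0$ if $\ell\alpha=0$. Define $\bA_1,\bB_1$ by replacing each $\alpha^*\bT$ in $\bA,\bB$ by $\ell^{-2}f_\alpha^*\overline{\mathcal O}(1)$.

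The logarithms of the two metrics on $\Theta$ differ by a bounded amount at each place, and agree at almost all places. So this replacement changes heights by $O(\ell^{-2})$ and, by Lemma \ref{trivial}, intersection numbers by $O(\ell^{-2}d)$. Also $\bB_1^{r+1}\ge\Lambda\mathcal B^r\gg\Lambda d$. Hence
$$
\mu_i:=\bB_1^{r+1-i}(\bA_1-\bB_1)^i/\bB_1^{r+1}\ll\eta^{e_i}.
$$

Let $\mathcal Z$ be the normalization of the closure of the image of $(t,(f_\alpha))$ in $(\PP^1)^{r+3M}$ over the integers of $F$, and let $Z'$ be its generic fibre. Then $\bA_1,\bB_1$ come from nef arithmetic divisors on $\mathcal Z$, with the same ratios $\mu_i$ by the projection formula. Their top self-intersections are positive, so they are big.

In the notation of Theorem \ref{diskant}, for $r=1$ we have $u=1+\mu_1$ and $u^2-w=\mu_1^2-\mu_2\ll\eta^2$. For $r=2$ both $u$ and $w$ are $1+O(\eta^3)$. In either case $\bA_1-(1-C_1\eta)\bB_1$ is big for an integer constant $C_1$.

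A multiple of this divisor therefore has a non-zero small section. That is, there are an integer $q\ge1$ and a rational function $G\neq0$ on $Z'$, regular where the $f_\alpha$ are finite, such that at every place $v$
\begin{equation}\label{small}
\log|G|_v\le q\Big(\sum_\alpha c_\alpha\log^+|f_\alpha|_v+\varepsilon_vC_1\eta\Lambda\Big).
\end{equation}
Here $\varepsilon_v$ is $1$ for archimedean $v$ and $0$ otherwise. The $c_\alpha$ are the coefficients of the $f_\alpha^*\overline{\mathcal O}(1)$ in our divisor, so that $qc_\alpha\in\Z$ and $\sum|c_\alpha|\ll\ell^{-2}$.

\emph{Step 2: vanishing to high order.} Let $\Phi_\alpha(t,w)$ be the irreducible polynomial over $F$ with $\Phi_\alpha(t,f_\alpha)=0$. Its degree is $O(\ell^2d)$ by Lemma \ref{trivial}. Its zero set contains a dense set of points of height $O(\ell^2\Lambda)$, namely those whose $t$-coordinates are roots of unity. Solving for the coefficients by Cramer's rule shows that $\Phi_\alpha$ has logarithmic height at most $R^C\Lambda$.

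If $t(z)$ has an infinite coordinate, or is a zero of the leading coefficient or discriminant in $w$ of some $\Phi_\alpha$, then the second alternative holds. Assume otherwise. Where all $\partial_w\Phi_\alpha$ are non-zero, the equations $\Phi_\alpha(t,w_\alpha)=0$ define a scheme \'etale over affine $r$-space. There the image of $Z$ is smooth and coincides with $Z'$. So $\xi=t-t(z)$ is a system of local coordinates on $Z'$ at the image $z'$ of $z$.

The power series $w=f_\alpha-f_\alpha(z)$ in $\xi$ satisfies a polynomial equation
$$
w=\sum_{i,l} b_{\alpha il}\,\xi^iw^l
$$
over $F(z)$, where $i$ is a multi-index and the monomials $1$ and $w$ do not occur on the right. Put $b_v=\max(1,|b_{\alpha il}|_v)$ for finite $v$, and $b_v=2+2\sum(l+1)|b_{\alpha il}|_v$ for archimedean $v$, the maximum and sum being over all $\alpha,i,l$. The height bounds for $\Phi_\alpha$, $t(z)$ and $f_\alpha(z)$ give
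$$\sum_v\log b_v\le R^C\Lambda,$$
where the places of $F(z)$ are summed with their usual weights.

For $|\xi|_v<b_v^{-2}$, the right side of the equation is a contraction of the disc $|w|_v\le b_v|\xi|_v$ if $v$ is finite, and of the disc $|w|_v\le b_v^{-1}$ if $v$ is archimedean. So on this polydisc the series $f_\alpha$ converge, $|f_\alpha-f_\alpha(z)|_v\le1$, and no $\partial_w\Phi_\alpha$ vanishes. Thus $G$ is analytic on the polydisc, and $\log^+|f_\alpha|_v$ differs from its value at $z$ by at most $\varepsilon_v\log2$.

Let $\mu\ge0$ be the order of $G$ at $z'$, and let $G_0\ne0$ be a Taylor coefficient of degree $\mu$. Cauchy's inequality and \eqref{small} give
$$
\log|G_0|_v\le2\mu\log b_v+q\Big(\sum_\alpha c_\alpha\log^+|f_\alpha(z)|_v+\varepsilon_v\big(C_1\eta\Lambda+O(\ell^{-2})\big)\Big).
$$
Sum over $v$. Since $h_{\bB}(z)\ll\Lambda$, the product formula yields
$$
0\le\mu R^C\Lambda+q\big(h_{\bM}(z)+C_2\eta\Lambda\big).
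$$
So either $h_{\bM}(z)\ge-(C_2+1)\eta\Lambda$, as desired, or $\mu\ge qR^{-C}$.

\emph{Step 3: lowering the degree.} Suppose $\mu\ge qR^{-C}$. The divisor $\operatorname{div}G+q\sum c_\alpha f_\alpha^*(\infty)$ on $Z'$ is effective. Its push-forward by $t$ has degree $O(qd)$, and has multiplicity at least $\mu$ at $t(z)$ because $t$ is \'etale at $z'$. Hence some $F$-irreducible component has degree $\delta$ and multiplicity $\mu'\ge1$ at $t(z)$, with $\delta/\mu'\le R^C$.

If $\mu'=1$, the union of the conjugates of this component over $\Q$ is the required hypersurface. If $\mu'\ge2$, then $r=2$. Apply B\'ezout's theorem to the affine equation of the component and a non-zero partial derivative of it:
$$[F(t(z)):F]\,\mu'(\mu'-1)\le\delta^2.$$
Thus $t(z)$ has degree at most $R^C$ over $\Q$, and the minimal polynomial of its first coordinate defines the hypersurface.
\end{proof}

\section{Arithmetic estimates}

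We say that a prime $p$ \emph{splits for} a special point $s$ if the Kronecker symbol $(\Delta(s)/p)$ equals $1$. Recall that if $s\in Y_1$ has CM field $K$, then $K(s)$ is the ring class field of its order.

\begin{prop}\label{cm}
There is a constant $A\ge4$ such that, for special $s\in Y_1$ with CM field $K$ and with $\Delta=|\Delta(s)|$ large:
\begin{enumerate}
\item $h(s)\asymp\log\Delta$;
\item $\Delta^{1/2-\epsilon}\ll[K(s):K]\ll\Delta^{1/2+\epsilon}$, and the $2$-torsion of $\Gal(K(s)/K)$ has order $O(\Delta^\epsilon)$;
\item for $y\ge(\log\Delta)^A$, at least $y^{1/2}$ primes in $[y,2y]$ split for $s$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\chi$ be the character of $K$, and let $\rho$ run over the non-trivial zeros of its $L$-function. By \cite{OAI} none satisfies \eqref{box}, with $\vartheta=7/8$.

(1) By the Chowla--Selberg formula and its extension to orders \cite{NT}, an elliptic curve with CM by the order of $s$ has Faltings height
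\begin{equation}\label{faltings}
\tfrac14\log\Delta+\tfrac12\frac{L'}{L}(1,\chi)+O(\log\log\Delta).
\end{equation}
For $\sigma=1,2$, the Hadamard factorization gives
$$
\tfrac12\log|d_K|+\frac{L'}L(\sigma,\chi)=\sum_\rho\operatorname{Re}\frac1{\sigma-\rho}+O(1).
$$
Both sums are comparable to $\sum_\rho(1+|\rho|^2)^{-1}$. For $\sigma=1$ the upper bound uses the absence of zeros near $1$, and the lower bound uses the symmetry $\rho\mapsto1-\bar\rho$. As $(L'/L)(2,\chi)$ is bounded, \eqref{faltings} is $\asymp\log\Delta$.

In the Shimura case $\OO$ is projective of rank two over the order, so the abelian surface at $s$ is a product of two such elliptic curves. In both cases the comparison of Faltings and Weil heights gives (1).

(2) This is Siegel's theorem, the class number formula for orders, and genus theory.

(3) Fix a non-zero smooth $w\ge0$ supported in $[1,2]$. The explicit formula \cite[Chapter 5]{IK} gives
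$$
\sum_p\chi(p)\,w(p/y)\log p\ll y^{1/2}+y^{\vartheta}\log|d_K|+y/|d_K|,
$$
the last term coming from the zeros with $|\operatorname{Im}\rho|>|d_K|$. For $A$ and $|d_K|$ large, the prime number theorem then shows that $\gg y/\log y$ primes in $[y,2y]$ split in $K$. For the finitely many remaining fields, use the prime number theorem in progressions. Only $O(\log\Delta)$ primes divide $\Delta$.
\end{proof}

\begin{lemma}\label{recip}
Let $s\in Y_1$ be special with CM field $K$. Let $p_1,\ldots,p_k$ as in \S2 split for $s$, and let $\sigma_i\in\Gal(\Qa/K)$ be a Frobenius element at a prime $\mathfrak p_i$ above $p_i$. Then $(s,s^{\sigma_i})\in T_{p_i}$. The elements $\sigma_a=\prod\sigma_i^{f_0a_i}$, for $a\in I$, fix $F_0$, and $(s^{\sigma_a})_{a\in I}\in S$.
\end{lemma}

\begin{proof}
Let $\tau\in\Hh$ lie over $s$ and embed $K$ in $\mathbf B$ so that $K^\times$ fixes $\tau$. For one of the two such embeddings, the reciprocity law says that the Artin symbol of an invertible ideal $\mathfrak a$ takes $s$ to the image of $g\tau$, where $\OO g=\OO\mathfrak a$ and $g$ has positive norm. Locally at $p_i$, the ideal $\mathfrak p_i^e$ is generated by a conjugate of $\operatorname{diag}(1,p_i^e)$, which is primitive. This gives the first claim.

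Taking $\mathfrak a=\prod\mathfrak p_i^{f_0}$ we get $\OO g+\OO n_{0a}=\OO\prod\mathfrak p_i^{f_0a_i}$, which gives the last. The $\sigma_a$ fix $F_0$ because $\Gal(F_0/\Q)$ has order $f_0$.
\end{proof}

Call two special points \emph{comparable} if they have the same CM field and both discriminants have absolute value at least $\Delta^{1/2}$, where $\Delta$ is the larger absolute value. The next result is a quantitative form of the theorems of Edixhoven \cite{Edi} and Yafaev \cite{Yaf}, and the first half of the proof is theirs.

\begin{prop}\label{ao}
Let $s,s'\in Y_1$ be comparable, with $\Delta$ large. If $(j(s),j(s'))$ lies on a curve defined over $\Q$ of degree at most $R\le\Delta^{1/20}$, then $\nu(s,s')\ll R$.
\end{prop}

\begin{proof}
Pulling back, we find a $\Q$-irreducible curve $\mathcal C\subset Y_1^2$ through $(s,s')$, of degree at most $R'\ll R$ over each factor. By Proposition \ref{cm}(2) both $s$ and $s'$ have degree greater than $R'$, so no component of $\mathcal C$ is a fibre.

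By Proposition \ref{cm}(3) some prime $p$ with $\max(R',8)<p\ll\Delta^{1/20}$ splits for both points. The curve $(T_p\times T_p)\mathcal C$ is defined over $\Q$, and contains $(s,s')$ by Lemma \ref{recip}. Its intersection number with $\mathcal C$ is at most $2(p+1)^2R'^2\ll\Delta^{1/5}$, which is less than the number of conjugates of $(s,s')$. Hence $\mathcal C\subset(T_p\times T_p)\mathcal C$.

Let $\mathcal C_1$ be any geometric component of $\mathcal C$. Then there is a curve $\Xi\subset\mathcal C_1\times\mathcal C$, dominating $\mathcal C_1$, of pairs $(z,z')$ with $z'\in(T_p\times T_p)z$. The monodromy group of $T_p\to Y_1$ is the simple group $\operatorname{PSL}_2(\mathbb F_p)$, which has no proper subgroup of index less than $p$. As $R'<p$, the fibre product $\mathcal C_1\times_{Y_1}T_p$ over the first coordinate is irreducible, and so $\Xi$ maps onto it. In other words, given $z\in\mathcal C_1$, every $T_p$-neighbour of $z_1$ is the first coordinate of some $z'$ with $(z,z')\in\Xi$.

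Let $\varrho$ be the ratio of the two pullbacks to $\mathcal C$ of the hyperbolic area form. It is real analytic outside a finite set of algebraic points. Hecke correspondences are local isometries, so $\varrho(z)=\varrho(z')$ on $\Xi$. Start at a transcendental point $z$ and iterate. The first projection of the level set of $\varrho$ through $z$ then contains the whole $T_p$-orbit of $z_1$, which is dense in $Y_1(\C)$. So $\varrho$ is constant on some component of $\mathcal C$, and comparing curvatures shows that the constant is $1$.

That component is therefore the image of the graph of an element of $\operatorname{SL}_2(\R)$. The image being algebraic, this element commensurates $\Gamma(1)$, and so is proportional to an element of $\mathbf B$. Thus the component is some $T_N$. Since $T_N$ is defined over $\Q$ we have $\mathcal C=T_N$, and $N\ll\delta_N\le R'$.
\end{proof}

\section{Proof of the orthogonality theorems}

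\subsection{Products of cube curves}

We keep the notation $p_i,N,I,M$ of \S2.

\begin{prop}\label{surface}
Let $P,Q\in V$ be special with the same CM field, and suppose that $p_1,\ldots,p_k$ split for both. Put $\Lambda=h(P)+h(Q)+\log N$. Define $\eta$ and $R$ in one of two ways:
\begin{enumerate}
\item if all $p_i\ge M$, let $\eta^3=M^{-1}+\Lambda^{-1}\log N$ and $R=N\exp(M)$;
\item in the parameterized case, let $\eta^3=(7/8)^k$ and $R=N$.
\end{enumerate}
Then either $|\langle\phi(P),\psi(Q)\rangle|\ll\eta\Lambda$, or $(j(P),j(Q))$ lies on a curve defined over $\Q$ of degree at most $R^C$.
\end{prop}

\begin{proof}
By Lemma \ref{recip}, $(P^{\sigma_a})_a$ and $(Q^{\sigma_a})_a$ lift to cube curves $X$ and $X'$. They give a point $z$ of $Z=X\times X'$. Take the $\phi_a$ on the first factor and the $\psi_a$ on the second, and let $t$ be $j\circ\pr_0$ on each factor. The height pairing is Galois invariant, so
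$$\langle\phi_a(z),\psi_a(z)\rangle=\langle\phi(P),\psi(Q)\rangle\qquad\text{for every }a\in I.$$
By \eqref{isog} the $\phi_a,\psi_a$ are $H$-bounded for $H=\log N\le\Lambda$ and a fixed $C_0$. All projections of a cube curve to $V$ have the same degree, so $\mathcal B^2\gg d$. In view of Proposition \ref{engine} and Lemma \ref{size}, it remains to show that $\bB^{3-i}\bM^i\ll\eta^3\Lambda d$ for $i=1,2,3$.

(1) By Lemma \ref{trivial}, up to $O(Hd)$ these three numbers are $2\Lambda\,\mathcal B\cdot\mathcal M$, $\Lambda\mathcal M^2$ and $0$. By \eqref{curv}, $\mathcal M$ has degree zero on the fibres of both projections of $Z$, so $\mathcal B\cdot\mathcal M=0$. Again by \eqref{curv}, the geometric intersection number of $[\phi_a,\psi_a]$ and $[\phi_b,\psi_b]$ is
$$
\ll\Big|\int_X\phi_a^*\omega\wedge\overline{\phi_b^*\omega}\Big|\cdot\Big|\int_{X'}\psi_a^*\omega\wedge\overline{\psi_b^*\omega}\Big|\ll\lambda(\Sigma)\lambda(\Sigma')\,d,
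$$
where $\Sigma,\Sigma'$ are the images of $X,X'$ in the coordinates $a,b$. They lie above $T_{n_{ab}}$. For $a\ne b$ the bound is $O(d/M)$ by Lemma \ref{decay}(1), and for $a=b$ it is $O(d)$. So $\mathcal M^2\ll d/M$.

(2) Each of the three numbers is a bounded combination of averages, over $(a,b,c)\in I^3$, of products
$$\bL_a\cdot\bL'_b\cdot[\phi_c,\psi_c].$$
Here $\bL_a$ is one of $[\phi_a,\phi_a]$, $[\psi_a,\psi_a]$, $[\phi_a,\psi_a]$, $\Lambda\bI$, and similarly for $\bL'_b$.

Fix $a,b,c$ and take $\Gamma'$ as in Lemma \ref{median}. Pull back to $\tilde X\times X'$, where $\tilde X$ is a finite cover of $X$ which is Galois over the curve of $\Gamma'$. The covering group preserves intersection numbers and fixes $\bL_a$, $\bL'_b$ and $\psi_c$. By bilinearity, the product is unchanged when $\phi_c$ is replaced by its average $\sum t_i\,\beta_i\circ\pr_{\hat c}$. The morphisms $\beta_i\circ\pr_{\hat c}$ are $H$-bounded on $Z$. So Lemmas \ref{median} and \ref{trivial} bound the product by $O(n_{c\hat c}^{-1/3}\Lambda d)$.

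For a uniformly random triple, the events $c_i\ne\hat c_i$ are independent and have probability $1/4$. The average of $n_{c\hat c}^{-1/3}$ is therefore
\[
\prod_i\big(\tfrac34+\tfrac14p_i^{-f_0/3}\big)\le(7/8)^k.\qedhere
\]
\end{proof}

\subsection{Isogenies of small degree}

For $\nu\ge2$ put $\lambda_\nu=\nu^{-1/2+\epsilon}$ in the parameterized case, and $\lambda_\nu=(\log\nu)^{-1/3}$ in general.

\begin{lemma}\label{degree}
If $\Sigma$ lies above $T_\nu$, then $[\phi\circ\pr_1,\psi\circ\pr_2]$ has degree $O(\lambda_\nu\deg\Sigma)$ on $\Sigma$.
\end{lemma}

\begin{proof}
By \eqref{curv} the degree is $O(\lambda(\Sigma)\deg\Sigma)$. With Lemma \ref{decay}(2) this settles the parameterized case. It also lets us assume that $\nu$ is large.

In general $\nu$ may have only small prime factors, so we use auxiliary special points. Take $k$ maximal with $2^k\le c\log\nu$, and choose $p_1,\ldots,p_k\nmid\nu$ between $(\log\nu)^2$ and $2(\log\nu)^2$. For small $c$, the bound $R^C$ of Proposition \ref{surface}(1) is at most $\nu^{1/2}$.

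Fix an imaginary quadratic field $K$ which embeds in $\mathbf B$ and in which the $p_i$ split. Take a sequence of points $(P,Q)$ of $\Sigma$ such that $P$ is special with field $K$, and its conductor is prime to $N$ and tends to infinity. The $p_i$ split for $P$, and also for $Q$ because $p_i\nmid\nu$. The degree of $P$ tends to infinity, and by \eqref{faltings} so does its height.

The curve $(j\times j)(T_\nu)$ is irreducible, defined over $\Q$, and of degree $\gg\nu$. So it meets any curve of degree at most $\nu^{1/2}$ in a number of points bounded in terms of $\nu$. Hence the first alternative of Proposition \ref{surface} eventually holds, and
$$
\limsup\frac{|\langle\phi(P),\psi(Q)\rangle|}{h(P)+h(Q)}\ll M^{-1/3}\ll(\log\nu)^{-1/3}.
$$
On a curve, the ratio of two height functions tends to the ratio of the degrees. The denominator has degree $\asymp\deg\Sigma$, which proves the lemma.
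\end{proof}

For special $P,Q$ of large discriminants put
$$
\kappa(P,Q)=\frac{|\langle\phi(P),\psi(Q)\rangle|}{|\phi(P)|\,|\psi(Q)|}.
$$
If $P,Q$ are comparable, the denominator is $\asymp\log\Delta$ by \eqref{isog} and Proposition \ref{cm}(1).

\begin{prop}\label{curve}
Let $P,Q$ be comparable, with $\Delta$ large and $2\le\nu=\nu(P,Q)\le\exp\sqrt{\log\Delta}$. Then $\kappa(P,Q)\ll\lambda_\nu+(\log\Delta)^{-1/4}$.
\end{prop}

\begin{proof}
Lift $(P,Q)$ to a curve $Z=\Sigma$ above $T_\nu$. Apply Proposition \ref{engine} with $r=M=1$, $t=j\circ\pr_1$, and the pair $(\phi\circ\pr_1,\psi\circ\pr_2)$. Here $d\ll\nu^2$ and $[F:\Q]\ll1$. The two morphisms are $H$-bounded for $H=\sqrt{\log\Delta}$, and we take $\Lambda=h(P)+H\asymp\log\Delta$. Lemmas \ref{trivial} and \ref{degree} give
$$\bB\cdot\bM\ll(\lambda_\nu\Lambda+H)d,\qquad\bM^2\ll Hd.$$
So we may take $\eta=\lambda_\nu+(\log\Delta)^{-1/4}$. The second alternative would give $j(P)$ degree at most $(\nu\log\Delta)^C$, contrary to Proposition \ref{cm}(2).
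\end{proof}

\subsection{Comparable points}

\begin{prop}\label{comparable}
Let $P,Q$ be comparable and $D$-independent, with $D$ large. Then $\kappa(P,Q)\ll(\log D)^{-1/6}$. In the parameterized case, $\kappa(P,Q)$ satisfies the bounds {\rm(a)} and {\rm(b)} of Theorem \ref{param}.
\end{prop}

\begin{proof}
Put $y=(\log\Delta)^A$ and $D_1=\exp\sqrt{\log\Delta}$. By Proposition \ref{cm}(3), at least $\log\Delta$ primes in $[y,2y]$ split for both points. We choose the $p_i$ among them, so that $\log N\ll k\log\log\Delta$. In both applications of Proposition \ref{surface} below, $\Lambda\asymp\log\Delta$.

If $\nu(P,Q)\le D_1$, the first claim follows from Proposition \ref{curve}. Otherwise take $k$ maximal with $2^k\le c\sqrt{\log\Delta}$ and apply Proposition \ref{surface}(1). For small $c$ we have $R^C\le D_1^{1/2}$, so Proposition \ref{ao} excludes the second alternative. Thus $\kappa(P,Q)\ll(\log\Delta)^{-1/6}$.

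In the parameterized case take $k=\lfloor c\log D/\log\log\Delta\rfloor$. If $k=0$ then (a) is trivial. Otherwise apply Proposition \ref{surface}(2). For small $c$ we have $N^C\le D^{1/20}$, and Proposition \ref{ao} again excludes the second alternative. Hence $\kappa(P,Q)\ll(7/8)^{k/3}$, which is (a).

If $\nu(P,Q)\le D_1$, then (b) follows from Proposition \ref{curve}. If not, the points are $D_1$-independent, and (a) with $D_1$ in place of $D$ implies (b).
\end{proof}

\subsection{Arbitrary pairs}

\begin{lemma}\label{trace}
Let $P\in V$ be special with $\Delta=|\Delta(P)|$ large. Suppose that $\pi(P)$ has at least $\Delta^{1/5}$ conjugates over a number field $F\supset F_0$. Then
$$|\langle\phi(P),y\rangle|\ll(\log\Delta)^{-1/12}|\phi(P)|\,|y|\qquad\text{for all }y\in E(F)\otimes\R.$$
In the parameterized case the factor improves to $\exp(-c\log\Delta/\log\log\Delta)$.
\end{lemma}

\begin{proof}
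Put $x=\phi(P)$, and let $\bar x\in E(\Qa)\otimes\Q$ be the average of its conjugates over $F$. Then $\langle x,y\rangle=\langle\bar x,y\rangle$, and $|\bar x|^2$ is the average of $\langle x,x^\sigma\rangle$ over $\sigma\in\Gal(\Qa/F)$.

At most $\Delta^{3/20}$ points $s'\in Y_1$ have $\nu(\pi(P),s')\le\Delta^{1/20}$. So, outside a proportion $\Delta^{-1/20}$ of the $\sigma$, the comparable points $P,P^\sigma$ are $\Delta^{1/20}$-independent. Proposition \ref{comparable} with $\psi=\phi$ gives $|\bar x|^2\ll(\log\Delta)^{-1/6}|x|^2$, and bound (a) gives the improvement. Now apply Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorems \ref{orth} and \ref{param}]
We may assume that $D$ is large. We have $\langle m_1x_1,m_2x_2\rangle=\langle x_1,\overline{m}_1m_2x_2\rangle$ and $|mx|=|m||x|$. Expand $\overline m_1m_2$ in a $\Z$-basis of $\End(E)$. It then suffices to bound $\kappa(P,Q)$ for $D$-independent $P,Q$, where $\psi$ is the composite of $\phi$ with a basis element. We do this for any $\phi,\psi$, so by symmetry we may assume $\Delta=|\Delta(P)|$.

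Comparable pairs are covered by Proposition \ref{comparable}. For the others, all the bounds follow from Lemma \ref{trace} with $F=F_0(Q)$ and $y=\psi(Q)$, once its hypothesis is checked. Put $s=\pi(P)$ and $s'=\pi(Q)$, and note that $[F:\Q(s')]\ll1$.

If $|\Delta(Q)|<\Delta^{1/2}$, the hypothesis follows from Proposition \ref{cm}(2). Otherwise the CM fields $K,K'$ of $s,s'$ are distinct. Choose $\iota\in\Gal(\Qa/K')$ acting non-trivially on $K$, and let $\sigma\in\Gal(\Qa/KK')$. The commutator $\sigma\iota\sigma^{-1}\iota^{-1}$ fixes the abelian extension $K'(s')$ of $K'$. It acts as $\sigma^2$ on $K(s)$, which is generalized dihedral over $\Q$. By Proposition \ref{cm}(2), $s$ has $\gg\Delta^{1/2-\epsilon}$ conjugates over $K'(s')$, and hence over $F$.

For the last assertion of Theorem \ref{param}, use (a) if $\log\log\Delta\le\sqrt{\log D}$, and (b) otherwise.
\end{proof}

\section{From pairs to tuples}

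\begin{proof}[Proof of Theorem \ref{main}]
The special graphs in $V^n$ are countable; enumerate them. If the theorem fails, then for each $k$ there is a special point for which the inequalities with $C=k$ fail for all of the first $k$ graphs that contain it. It is therefore enough to show that any sequence of special points $(P_1,\ldots,P_n)\in V^n$ has a subsequence which lies on one special graph $W$ and satisfies $\hat h(m\cdot x)\asymp Q_{W,s}(m)$ uniformly in $m$. Constants may now depend on the sequence.

Pass to a subsequence in which each $P_i$ is constant or has $|\Delta(P_i)|\to\infty$, and each $\nu(P_i,P_j)$ is a finite constant or tends to infinity. Boundedness of $\nu(P_i,P_j)$ is an equivalence relation on the non-constant indices.

For each class $J$, the points $P_J=(P_i)_{i\in J}$ satisfy fixed Hecke relations. After passing to a further subsequence they lie on one irreducible curve $X_J\subset V^J$ above a special curve. For $i\in J$ the numbers $\log|\Delta(P_i)|$ are of the same order; call one of them $h_J$. The product of the $X_J$ and the constant coordinates gives a special graph $W$.

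Choose an algebraic base point on the normalization of each $X_J$. On $W$ we can then write
$$m\cdot x=e(m)+\sum_J\alpha_J(m),$$
where $e(m)$ is the value at the base point and $\alpha_J(m)$ is a morphism to $E$, from the normalization of $X_J$, which vanishes at the base point. Extend $e$ and the $\alpha_J$ linearly over $\R$. The degree is a positive definite quadratic form on the finite-dimensional image of $\alpha_J$. Comparing heights on $X_J$, for a basis of that image and its pairwise sums, gives
$$|\alpha_J(m)(P_J)|^2\asymp h_J\deg\alpha_J(m),$$
uniformly in $m$, far enough along the sequence.

We can write $\alpha_J(m)=\alpha_J(m')$ with $\sum|m_i'|^2\ll\deg\alpha_J(m)$. So $\alpha_J(m)(P_J)$ is a combination, with coefficients $O(\sqrt{\deg\alpha_J(m)})$, of the $x_i$ with $i\in J$ and of fixed points. Apply Theorem \ref{orth} to indices in different classes, and Lemma \ref{trace} with a field of definition $F$ of the fixed points. They show that the vectors $e(m)$ and $\alpha_J(m)(P_J)$ become pairwise orthogonal in the limit, uniformly in $m$. Hence eventually
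\begin{equation}\label{split}
\hat h(m\cdot x)\asymp|e(m)|^2+\sum_Jh_J\deg\alpha_J(m).
\end{equation}

The fixed form $|e(m)|^2+\sum_J\deg\alpha_J(m)$ has kernel $\Rel(W)$, since $\hat h$ is positive definite on $E(\Qa)\otimes\R$. So it is comparable to the first term of $Q_{W,s}$. Next, $\Con(W)$ is the common kernel of the $\alpha_J$, and $\alpha_J$ involves only the coordinates in $J$. So $\sum_Jh_J\deg\alpha_J(m)$ is comparable to the second term. As $h_J\ge1$, the right side of \eqref{split} is comparable to $Q_{W,s}(m)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{indep}]
Suppose first that everything is defined over $\Qa$, and in (2) and (3) that the parameterization is normalized. The $x_i$ are non-torsion by Proposition \ref{cm}(1). In each case the hypotheses make the factor in Theorem \ref{orth} or \ref{param} at most $1/2n$. Then
\begin{equation}\label{gram}
|m\cdot x|^2\ge\tfrac12\sum_i|m_ix_i|^2,
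\end{equation}
which gives independence.

A general parameterization is $\phi+e$ with $\phi$ normalized, and we may assume $e\in E(F_0)$. Put $x_i=\phi(s_i)$. A relation $m$ among the points $x_i+e$ implies that $y=m\cdot x$ lies in $E(F_0)$. The factor in Lemma \ref{trace} is also at most $1/2n$, so by \eqref{gram}
$$|y|^2=\sum_i\langle x_i,\overline m_iy\rangle\le\frac{|y|}{2n}\sum_i|m_ix_i|\le\frac{|y|^2}{\sqrt{2n}}.$$
Thus $|y|=0$, and $m=0$ by \eqref{gram}.

Finally let $E$ and $V$ be defined over $\C$. Spread them out, together with $\End(E)$, over a finitely generated $\Qa$-subalgebra of $\C$. After localizing, $E$ becomes an elliptic scheme, and each geometric fibre of $V$ is an irreducible curve dominating both factors, and a graph if $V$ is one. Fix a $\Qa$-point of the base, with fibres $E_0$ and $V_0$, and extend it to a place of $\C$ with residue field $\Qa$.

The resulting map $E(\C)\to E_0(\Qa)$ is linear with respect to the injection $\End(E)\to\End(E_0)$. It takes $V$-images of a special point to $V_0$-images of the same point. So the corollary for $(E_0,V_0)$ implies it for $(E,V)$, with the same constants.
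\end{proof}

\end{document}
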